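\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{Ranks of Point--Hyperplane Incidence Matrices over $\Z/p^2\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

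\begin{document}
\maketitle

\begin{abstract}
We give exact formulas for the $\F$-ranks of the affine, linear and projective point--hyperplane incidence matrices over $\Z/p^2\Z$, for every prime $p$ and in every dimension. This settles the case $k=2$ of the rank problem over $\Z/p^k\Z$ studied by Dhar--Dvir \cite{DD} and {\L}aba--Trainor \cite{LT}. We use Newton interpolation to identify the initial forms of the relations with symbolic powers of the ideal of $\mathbb P^{n-1}(\F)$, and we compute the Hilbert functions of the first $p-1$ of these powers.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $q=p^k$, and write $G:=(\Z/q\Z)^n$. A vector $a\in G$ is \emph{primitive} if $a\notin pG$. A \emph{hyperplane} is a set $\{z\in G:a\cdot z=b\}$ with $a$ primitive and $b\in\Z/q\Z$. We consider three zero-one matrices over $\F$:
\begin{itemize}
\item $A_{q,n}$, the incidence matrix of hyperplanes against points of $G$;
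\item $W_{q,n}$, indexed by $G\times G$, with entry $1$ at $(a,z)$ exactly when $a\cdot z=0$;
\item $W^*_{q,n}$, the submatrix of $W_{q,n}$ indexed by primitive vectors.
\end{itemize}
Up to repeated rows and columns, $W^*_{q,n}$ is the point--hyperplane incidence matrix of the projective Hjelmslev space $\mathbb P^{n-1}(\Z/q\Z)$. For $k=1$ and $n\ge2$, classical work of Goethals--Delsarte, MacWilliams--Mann and Smith \cite{GD,MM,Sm} gives
\[
\rank A_{p,n}=\binom{p+n-1}{n},\qquad \rank W^*_{p,n}=\binom{p+n-2}{n-1}+1,
\]
and Hamada \cite{Ha} treated flats of every dimension over finite fields. Over rings one faces the following question.

\begin{prob}\label{prob:main}
Determine the $\F$-ranks of the point--hyperplane incidence matrices over $\Z/p^k\Z$ for $k\ge2$.
\end{prob}

Dhar and Dvir \cite{DD} reduced the Kakeya conjecture over $\Z/p^k\Z$ to a lower bound for $\rank W_{q,n}$. Arsovski \cite{Ar} then proved the $p$-adic Kakeya conjecture by estimating the rank of a related matrix with entries in $\F[X]/(X^q-1)$; see also \cite{Dh}. The work closest to ours is that of {\L}aba and Trainor \cite{LT}. Using binomial coefficients as generalized polynomials, they proved
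\begin{equation}\label{eq:LT}
\rank A_{q,n}\le\binom{q+n-1}{n},
\end{equation}
and they found further relations which show that this bound is not sharp in general. We know of no published exact formula that holds in all dimensions for some $k\ge2$ and all $p$.

Here we solve Problem~\ref{prob:main} completely for $k=2$. We do not settle the cases $k\ge3$. Our formulas involve three elementary counts. For $t\ge0$, set
\[
s_t:=\binom{n+t-1}{t},\qquad b_t:=\#\{\beta\in\{0,\dots,p-1\}^n:|\beta|\le t\},
\]
with $s_{-1}:=0$. Set $\pi_0:=1$, and for $t\ge1$ set
\[
\pi_t:=\#\{\beta\in\{0,\dots,p-1\}^n:0<|\beta|\le t,\ |\beta|\equiv t \bmod (p-1)\}.
\]
Thus $b_t$ and $\pi_t$ are the dimensions of the affine and projective Reed--Muller codes of order $t$; see \cite{So}. Finally, for $0\le i\le p-1$, put
\[
l_i:=\lfloor i/2\rfloor,\qquad t_i:=(p-1)(p+1-i)-l_i.
\]

\begin{example}
Let $p=n=3$. Then $(l_0,l_1,l_2)=(0,0,1)$ and $(t_0,t_1,t_2)=(8,6,3)$, with
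\[
(b_8,b_6,b_3)=(27,27,17),\qquad(\pi_8,\pi_6,\pi_4,\pi_3)=(13,13,12,10).
\]
\end{example}

\begin{mainthm}[Affine rank]\label{thm:A}
For every prime $p$ and every $n\ge1$,
\[
\rank A_{p^2,n}=\sum_{i=0}^{p-1}s_{l_i}b_{t_i}+\bigl(s_{\lceil p/2\rceil}-1\bigr)\,b_{\lfloor p/2\rfloor-1}.
\]
\end{mainthm}

To prove this, we filter the group algebra of $G$ by the order of vanishing of all one-dimensional projections. A triangular family of Newton polynomials bounds the degrees of the leading coefficients of these projections. The bound is strong enough to lift forms vanishing on $\mathbb P^{n-1}(\F)$ to elements of the group algebra. The rank then becomes a sum of values of Hilbert functions.

The same filtration controls the hyperplanes through the origin. Dilations give an upper bound for the rank, and the symmetry of $W_{p^2,n}$ gives a matching lower bound.

\begin{mainthm}[Linear and projective ranks]\label{thm:B}
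For every prime $p$ and every $n\ge1$,
\[
\rank W_{p^2,n}=1+\sum_{i=0}^{p-1}\bigl(s_{l_i}\pi_{t_i}-s_{l_i-1}\pi_{t_i+1}\bigr).
\]
For $n\ge2$,
\[
\rank W_{p^2,n}-\rank W^*_{p^2,n}=
\begin{cases}
0,&n\ge p+2,\\
2,&(p,n)=(2,3),\\
1,&\text{otherwise.}
\end{cases}
\]
\end{mainthm}

The first values are as follows.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
\toprule
$(q,n)$&$(4,2)$&$(4,3)$&$(4,4)$&$(9,2)$&$(9,3)$&$(9,4)$\\
\midrule
Bound \eqref{eq:LT}&10&20&35&45&165&495\\
$\rank A_{q,n}$&9&17&29&36&110&290\\
$\rank W_{q,n}$&7&14&25&13&45&131\\
$\rank W^*_{q,n}$&6&12&25&12&44&130\\
\bottomrule
\end{tabular}
\end{center}

The Hilbert functions that we need may be of separate interest. Let $I^{(l)}$ be the ideal of $\F[x_1,\dots,x_n]$ spanned by the forms that vanish to order at least $l$ at every point of $\mathbb P^{n-1}(\F)$. For $t\ge l\ge0$, define
\begin{equation}\label{eq:r}
r(t,l):=s_l\pi_t-s_{l-1}\pi_{t+1}-
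\begin{cases}
s_ls_{t-p+1}-s_{l+1}s_{t-p},&p\le t<p+l,\\
0,&\text{otherwise,}
\end{cases}
\end{equation}
and let $r(t,l):=0$ for $t<l$.

\begin{mainthm}[Symbolic powers]\label{thm:C}
For $0\le l\le p-2$ and every $d\ge0$,
\[
\dim\bigl(I^{(l)}/I^{(l+1)}\bigr)_d=r(d-pl,l).
\]
\end{mainthm}

Section~\ref{sec:background} fixes notation and introduces the filtration. Theorems~\ref{thm:C} and~\ref{thm:A} are proved in Section~\ref{sec:newton}, and Theorem~\ref{thm:B} in Section~\ref{sec:linear}. We close with some open problems.

\section{Background}\label{sec:background}

From now on $q=p^2$, and all vector spaces are over $\F$.

\subsection{Forms and polynomial functions}

Let $S:=\F[x_1,\dots,x_n]$, so that $\dim S_t=s_t$. A monomial is \emph{reduced} if all of its exponents are less than $p$. The reduced monomials are a basis of the functions $\F^n\to\F$.

Let $\cP_t$ be the space of functions on $\F^n$ defined by forms of degree $t$, with $\cP_t=0$ for $t<0$. Multiplying a monomial by $x_i^{p-1}$, for a variable $x_i$ that occurs in it, does not change its values. Hence, for $t\ge1$, the space $\cP_t$ has as a basis the reduced monomials counted by $\pi_t$. In particular,
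\[
\dim\cP_t=\pi_t\quad(t\ge0),\qquad \cP_t\subseteq\cP_{t+p-1}\quad(t\ge1).
\]
Two monomials of equal degree define the same function exactly when they have the same support and their exponents are congruent modulo $p-1$. One then passes from the first to the second by trading factors $x_j^{p-1}$ for factors $x_i^{p-1}$ within the support. This recovers the fact \cite{MR} that $I:=I^{(1)}$ is generated by the \emph{brackets}
\[
[ij]:=x_ix_j^p-x_i^px_j.
\]
We have $\cP_t=S_t/I_t$, and $I_t=0$ for $t\le p$.

We also use that, for $e<p$, the space $S_e$ is spanned by $e$-th powers of linear forms. Indeed, the multinomial coefficients involved are nonzero in $\F$, and a nonzero polynomial of degree $e$ cannot vanish on $\F^n$.

\subsection{Orders of vanishing}

Let $y=(y_1,\dots,y_n)$ be a second set of variables. For $P\in S$, let $D_lP$ be the coefficient of $\xi^l$ in $P(x+\xi y)$. We regard it as a form of degree $l$ in $y$ whose coefficients are \emph{functions} of $x\in\F^n$. Put
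\[
J_l:=\{P\in S:D_iP=0\text{ for }0\le i<l\}.
\]
These are the polynomials vanishing to order at least $l$ at every point of $\F^n$. We have $J_lJ_{l'}\subseteq J_{l+l'}$ and $I^{(l)}_d=S_d\cap J_l$. For $l\le0$, both $J_l$ and $I^{(l)}$ mean $S$.

Let $V_d:=\bigoplus_{i\ge0}S_{d-(p-1)i}$, and write $\eps_i:=x_i^p-x_i$.

\begin{lem}[Hermite basis]\label{lem:hermite}
The products $x^\beta\eps^\gamma$, with $x^\beta$ reduced and $\gamma\in\Z_{\ge0}^n$, form a basis of $S$.
\begin{enumerate}
\item The space $V_d$ is spanned by those for which $|\beta|+p|\gamma|$ is at most $d$ and is congruent to $d$ modulo $p-1$.
\item If the polynomial $L(x,y)$ is homogeneous of degree $l$ in $y$, then $L(x,\eps)\in J_l$ and $D_l\bigl(L(x,\eps)\bigr)=(-1)^lL$.
\item The ideal $J_l$ is spanned by the basis elements with $|\gamma|\ge l$.
\end{enumerate}
\end{lem}

\begin{proof}
The highest homogeneous component of $x^\beta\eps^\gamma$ is $x^{\beta+p\gamma}$, and all of its monomials have the same degree modulo $p-1$. This gives the basis and (1). For $x\in\F^n$ we have $\eps_i(x+\xi y)=-\xi y_i+\xi^py_i^p$, which gives (2). Part (3) follows from (2), because the reduced monomials are independent as functions.
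\end{proof}

\subsection{The projection filtration}

Let $\Lambda:=\F[X_1,\dots,X_n]$, put $T_i:=X_i-1$, and let $\fm:=(T_1,\dots,T_n)$. The group algebra $\F[G]$ is the quotient of $\Lambda$ by the elements $T_i^q=X_i^q-1$. For $f\in\Lambda$ and $z\in G$, let $f_z$ be the coefficient of $z$ in the image of $f$. We pair $f$ with a function $g:G\to\F$ by
\[
(f,g):=\sum_{z\in G}f_z\,g(z).
\]
Write $X=1+T$. For $a\in G$, define the \emph{projection}
\[
\varphi_a:\Lambda\to\F[X]/(X^q-1)=\F[T]/(T^q),\qquad X_i\mapsto X^{a_i}.
\]
Then
\begin{equation}\label{eq:cj}
\varphi_a(f)=\sum_{j=0}^{q-1}c_j(f)(a)\,T^j,\qquad
c_j(f)(a)=\sum_{z\in G}f_z\binom{a\cdot z}{j}.
\end{equation}

\begin{defn}
For $0\le j\le q$, let $\fa_j$ be the ideal of those $f\in\Lambda$ such that $T^j$ divides $\varphi_a(f)$ for all $a\in G$. For $j<q$, let $R_j:=c_j(\fa_j)$ be the space of \emph{leading functions} of order $j$, and put $\rho_j:=\dim R_j=\dim\fa_j/\fa_{j+1}$.
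\end{defn}

Note that $\fm^j\subseteq\fa_j$. If $f\in\fa_j$, $g\in\fa_{j'}$ and $j+j'<q$, then $fg\in\fa_{j+j'}$ and $c_{j+j'}(fg)=c_j(f)c_{j'}(g)$.

As in \cite{LT}, we describe functions on $G$ through binomial coefficients. Let $U_j$ be the span of the functions $z\mapsto\binom{a\cdot z}{i}$ with $a\in G$ and $i\le j$. By \eqref{eq:cj} and the symmetry of the dot product,
\begin{equation}\label{eq:dual}
\fa_{j+1}\text{ is the annihilator of }U_j,\qquad R_j\subseteq U_j.
\end{equation}
The functions $\binom{\cdot}{i}$ with $i<q$ are a basis of the functions on $\Z/q\Z$, and every $a\in G$ is a multiple of a primitive vector. So $U_{q-1}$ is the row space of $A_{q,n}$, and
\begin{equation}\label{eq:ranksum}
\rank A_{q,n}=\dim\Lambda/\fa_q=\sum_{j=0}^{q-1}\rho_j.
\end{equation}

We use Teichm\"uller coordinates on $G$. For $x\in\F$, let $\widehat x\in\Z/q\Z$ be the $p$-th power of any lift of $x$. Every $a\in G$ has a unique expression
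\[
a_i=\widehat{x_i}+py_i,\qquad x,y\in\F^n.
\]
In these coordinates, multiplication by $\widehat\lambda$, by $1+p$ and by $p$ sends $(x,y)$ to
\begin{equation}\label{eq:dilate}
(\lambda x,\lambda y),\qquad(x,y+x),\qquad(0,x),
\end{equation}
respectively. Suppose that a function $c$ on $G$ is, for each $x$, a polynomial in $y$ of total degree less than $p$. This polynomial is unique, and we call its homogeneous part of degree $l$ the \emph{$l$-th layer} $c^{(l)}$.

\section{Newton interpolation and the affine rank}\label{sec:newton}

\subsection{Polarization and two-row minors}

Let $S_{t,l}$ be the space of polynomials of bidegree $(t,l)$ in $(x,y)$. Define
\[
E:=\sum_ix_i\frac{\partial}{\partial y_i}:S_{t,l}\to S_{t+1,l-1},\qquad
\delta_{ij}:=x_iy_j-x_jy_i.
\]
A \emph{minor product} in $S_{t,l}$ is a product of $l$ minors $\delta_{ij}$ and a monomial of degree $t-l$ in $x$. The next lemma is a case of characteristic-free standard monomial theory \cite{DP}. We include a short proof.

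\begin{lem}[polarization]\label{lem:E}
Let $1\le l\le p-1$. The map $E:S_{t,l}\to S_{t+1,l-1}$ is surjective for $t\ge l-1$ and injective for $t\le l-1$. For $t\ge l$, its kernel is spanned by the minor products.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_l,v$ be linear forms, with $v\ne0$. The quotient
\[
L:=\frac1{v(x)}\left(v(y)^l\prod_{i=1}^lu_i(x)-\prod_{i=1}^l\bigl(u_i(x)v(y)-u_i(y)v(x)\bigr)\right)
\]
is a polynomial in $S_{l-1,l}$, and $EL=l\,v(y)^{l-1}\prod_iu_i(x)$. These images span $S_{l,l-1}$. Since $E$ commutes with multiplication by the $x_i$, it is surjective for all $t\ge l-1$. For $t=l-1$ it is therefore bijective. Multiplication by a power of $x_1$ then gives injectivity for smaller $t$.

For $t\ge l$, the kernel has dimension $s_ts_l-s_{t+1}s_{l-1}$. By the Jacobi--Trudi identity, this is the number of semistandard tableaux of shape $(t,l)$ with entries at most $n$. To such a tableau, attach the minor product with a factor $\delta_{ij}$ for each column with entries $i<j$, and a factor $x_i$ for each column with the single entry $i$. It lies in the kernel. In the lexicographic order with $x_1>\dots>x_n>y_1>\dots>y_n$, its leading monomial records the first row in $x$ and the second row in $y$. These products are therefore independent, so they span the kernel.
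\end{proof}

\begin{defn}
For $0\le l\le p-1$, let
\[
K_{t,l}:=\ker\bigl(E:\cP_t\otimes\F[y]_l\to\cP_{t+1}\otimes\F[y]_{l-1}\bigr).
\]
We view its elements as functions on $G$.
\end{defn}

\begin{cor}\label{cor:K}
Let $0\le l\le p-1$.
\begin{enumerate}
\item If $t<l$, then $K_{t,l}=0$.
\item If $t\ge l$, then $\dim K_{t,l}=s_l\pi_t-s_{l-1}\pi_{t+1}$.
\item If $l\le t<p$ or $t\ge p+l$, then $K_{t,l}$ is spanned by minor products.
\end{enumerate}
\end{cor}

\begin{proof}
Everything is clear for $l=0$, so let $l\ge1$. If $t<p$, then $I_t=I_{t+1}=0$, and Lemma~\ref{lem:E} gives (1) and the first case of (3). Surjectivity of $E$ passes to quotients, which gives (2).

Now let $t\ge p+l$. Represent an element of $K_{t,l}$ by $L\in S_{t,l}$. Then $EL=\sum[ij]\,C_{ij}$ with $C_{ij}\in S_{t-p,l-1}$. Since $t-p-1\ge l-1$, we can write $C_{ij}=EM_{ij}$. The polynomial $L-\sum[ij]M_{ij}$ defines the same function as $L$ and is killed by $E$. It is thus a combination of minor products.
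\end{proof}

\subsection{Newton polynomials and leading functions}

\begin{defn}
For $m\in\Z_{\ge0}^n$, the \emph{Newton polynomial} with nodes $1,X,X^2,\dots$ is
\[
\cN_m:=\prod_{i=1}^n\ \prod_{0\le e<m_i}(X_i-X^e)\in\F[X][X_1,\dots,X_n].
\]
\end{defn}

These polynomials are a basis of $\F[X][X_1,\dots,X_n]$ over $\F[X]$. For $a\in\Z_{\ge0}^n$, write $X^a:=(X^{a_1},\dots,X^{a_n})$. In terms of Gaussian binomial coefficients,
\begin{equation}\label{eq:gauss}
\cN_m(X^a)=\cN_m(X^m)\prod_{i=1}^n\begin{bmatrix}a_i\\m_i\end{bmatrix}_X.
\end{equation}
The exact power of $T$ dividing $\cN_m(X^m)$ is $T^{\omega(m)}$, where
\[
\omega(m)=\sum_{i=1}^n\sum_{e=1}^{m_i}p^{v_p(e)}
\]
and $v_p$ is the $p$-adic valuation. This triangular evaluation is an instance of Bhargava's $P$-orderings \cite{Bh}, and it also underlies the rank estimates in \cite{Ar,Dh}. We use it to constrain leading functions.

\begin{lem}[Newton bound]\label{lem:newton}
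Let $0<j<q$ and $c\in R_j$. Then $c$ has total degree less than $p$ in $y$, and
\[
c^{(l)}\in K_{j-(2p-1)l,\,l}\qquad(0\le l\le p-1).
\]
\end{lem}

\begin{proof}
Write $c=c_j(f)$ with $f\in\fa_j$. Expand $f=\sum_mu_m\cN_m$ with $u_m\in\F[X]$, and put $\tilde u_m:=u_m\cN_m(X^m)$. By \eqref{eq:gauss},
\[
f(X^a)=\sum_{m\le a}\tilde u_m\prod_i\begin{bmatrix}a_i\\m_i\end{bmatrix}_X\qquad(a\in\Z_{\ge0}^n).
\]
This system is unitriangular for the componentwise order, and each left side is divisible by $T^j$. Hence each $\tilde u_m$ is divisible by $T^j$. Its coefficient of $T^j$ vanishes if $\omega(m)>j$. So $c$ is a linear combination of the functions $\prod_i\binom{a_i}{m_i}$ with $\omega(m)\le j$.

For such $m$ we have $m_i<p^2$. Write $m=\beta+p\gamma$ with $0\le\beta_i,\gamma_i<p$, so that $\omega(m)=|\beta|+(2p-1)|\gamma|$. The two base-$p$ digits of $a_i$ are $x_i$ and $y_i+\kappa(x_i)$, where $\kappa$ is a fixed polynomial of degree less than $p$. Lucas' theorem gives
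\[
\binom{a_i}{m_i}=\binom{x_i}{\beta_i}\binom{y_i+\kappa(x_i)}{\gamma_i}.
\]
Thus $c$ is a combination of monomials $x^{\beta}y^{\gamma}$ with $x^\beta$ reduced and $|\beta|+(2p-1)|\gamma|\le j$. In particular $|\gamma|<p$.

Replacing $a$ by $\lambda a$ replaces $T$ by $(1+T)^\lambda-1=\lambda T+\cdots$ in $\varphi_a(f)$. So $c(\lambda a)=\lambda^jc(a)$ for every $\lambda\in\Z/q\Z$. We apply this to the three dilations in \eqref{eq:dilate}. Put $t:=j-(2p-1)l$. The first dilation shows that every monomial of $c^{(l)}$ has $|\beta|\equiv j-l\equiv t$ modulo $p-1$. The third shows that $\beta\ne0$. Hence $c^{(l)}\in\cP_t\otimes\F[y]_l$.

By the second dilation, $c(x,y+\xi x)$ is constant in $\xi\in\F$. Its degree in $\xi$ is less than $p$, so its linear coefficient $Ec$ is zero. Separating degrees in $y$ gives $Ec^{(l)}=0$.
\end{proof}

We say that $f\in\Lambda$ has \emph{initial form} $F\in S_d$ if $f\equiv F(T_1,\dots,T_n)$ modulo $\fm^{d+1}$.

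\begin{lem}[top layer]\label{lem:top}
Suppose $f$ has initial form $F\in S_d$, and let $j<q$. Then $c_j(f)$ has total degree less than $p$ in $y$, and
\[
c_j(f)^{(l)}=
\begin{cases}
0,&j-(p-1)l<d,\\
D_lF,&j-(p-1)l=d.
\end{cases}
\]
\end{lem}

\begin{proof}
Fix $x$. Modulo $T^q$, we have
\[
\varphi_a(T_i)=(1+T)^{\widehat{x_i}}\sum_{e=0}^{p-1}\binom{y_i}{e}T^{pe}-1,
\]
which we read as a polynomial in $T$ and $y_i$. Every factor $y_i$ is accompanied by a factor $T^p$, and this proves the degree bound. Give $T$ weight $1$ and each $y_i$ weight $1-p$. The part of $\varphi_a(T_i)$ of lowest weight is $x_iT+y_iT^p$, of weight $1$. Therefore $\varphi_a(f)$ is the sum of $T^dF(x+T^{p-1}y)$ and terms of weight greater than $d$. Comparing coefficients gives the result.
\end{proof}

\begin{lem}[realizing minor products]\label{lem:realize}
Let $t\ge l\ge0$, and suppose $j:=t+(2p-1)l<q$. Every minor product in $S_{t,l}$ equals $c_j(g)$ for some $g\in\fa_j\cap\fm^{j-(p-1)l}$.
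\end{lem}

\begin{proof}
We have $T_i\in\fa_1\cap\fm$ and $c_1(T_i)=x_i$. By multiplicativity, it remains to find $\theta\in\fa_{2p}\cap\fm^{p+1}$ with $c_{2p}(\theta)=\delta_{12}$, under the assumption $2p<q$. Consider
\begin{equation}\label{eq:theta}
\theta_0:=(X_1-1)\prod_{e=0}^{p-1}(X_2-X_1^e),
\end{equation}
whose initial form is $[12]$. For any $a$, one of $a_1,a_2,a_2-a_1,\dots,a_2-(p-1)a_1$ is divisible by $p$. So one of the $p+1$ factors of $\varphi_a(\theta_0)$ is divisible by $T^p$, and $\theta_0\in\fa_{2p}$. By Lemmas~\ref{lem:newton} and~\ref{lem:top},
\[
c_{2p}(\theta_0)=F(x)+D_1[12]=F(x)-\delta_{12}
\]
for some $F\in S_{2p}$. Take $\theta:=F(T_1,\dots,T_n)-\theta_0$.
\end{proof}

\subsection{Symbolic powers}

\begin{lem}\label{lem:embed}
Let $0\le l\le p-1$. The map $D_l$ embeds $(I^{(l)}/I^{(l+1)})_d$ in $K_{d-pl,l}$, and its image contains all minor products. Moreover, $I^{(l)}_d=0$ for $d<(p+1)l$.
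\end{lem}

\begin{proof}
The case $l=0$ is immediate. Let $l\ge1$, put $t:=d-pl$, and take $0\ne F\in I^{(l)}_d$. By Lemma~\ref{lem:hermite}, we have $t\ge0$, and the coefficients of $D_lF$ involve only reduced monomials of degree at most $t$ and congruent to $t$ modulo $p-1$. They vanish at $x=0$, because $d>l$. Hence they lie in $\cP_t$. Euler's identity gives $E(D_lF)=(d-l+1)D_{l-1}F=0$. Thus $D_lF\in K_{t,l}$, and the kernel of $D_l$ on $I^{(l)}_d$ is $I^{(l+1)}_d$.

Since $\delta_{ij}(x,\eps)=[ij]$, a minor product $L\in S_{t,l}$ gives a form $L(x,\eps)\in I^{(l)}_d$. Its image is $(-1)^lL$.

If $d<(p+1)l$, then $t<l$, so $K_{t,l}=0$. Also $d<p(l+1)$, so $I^{(l+1)}_d=0$ by Lemma~\ref{lem:hermite}. Hence $I^{(l)}_d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $t:=d-pl$. Lemma~\ref{lem:embed} and Corollary~\ref{cor:K} prove the theorem unless $p\le t<p+l$. In that range, put $u:=t-p$, so that
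\[
0\le u<l\le p-2,\qquad d=p(l+1)+u.
\]
Lemma~\ref{lem:embed} gives $I^{(l+1)}_d=0$. We must therefore show that
\begin{equation}\label{eq:critical}
\dim I^{(l)}_d=\dim K_{t,l}+s_us_{l+1}-s_{u+1}s_l.
\end{equation}
By Lemma~\ref{lem:hermite}, the substitution $y\mapsto\eps$ gives isomorphisms
\[
S_{u,l+1}\cong J_{l+1}\cap V_d,\qquad S_{u+1,l}\cong J_l\cap V_{d-p+1}.
\]
Let $Z:=\{P\in J_l\cap V_d:D_lP\in K_{t,l}\}$. Its elements are the polynomials
\[
P=L(x,\eps)+M(x,\eps),
\]
where $L\in S_{t,l}$ represents an element of $K_{t,l}$ and $M\in S_{u,l+1}$. In particular, $\dim Z=\dim K_{t,l}+s_us_{l+1}$.

Consider the shifted Euler operator $\nabla:=\sum_ix_i\,\partial/\partial x_i-d$. The unshifted operator sends $\eps_i$ to $-x_i$, and $t\equiv u\equiv d$ modulo $p$. Hence
\begin{equation}\label{eq:nabla}
\nabla P=-(EL)(x,\eps)-(EM)(x,\eps).
\end{equation}
The coefficients of $EL$, as a polynomial in $y$, lie in $I$. So $\nabla P\in J_l$. Since $\nabla$ kills $S_d$, we obtain a map
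\[
\nabla:Z\to J_l\cap V_{d-p+1}.
\]
To prove \eqref{eq:critical}, we show that this map is surjective with kernel $I^{(l)}_d$.

\emph{The kernel.} It contains $I^{(l)}_d$, by Lemma~\ref{lem:embed}. Conversely, $\nabla$ acts on $S_{d-(p-1)i}$ as the scalar $i$. An element of $J_l$ has no components of degree less than $l$, and $d-(p-1)p\le u<l$. So only indices $i<p$ occur in an element of $Z$, and every element of the kernel is homogeneous of degree $d$.

\emph{Surjectivity.} Put $E':=\sum_iy_i\,\partial/\partial x_i$ and $e:=l-u-1\ge0$. The operator $E'E-EE'$ acts on $S_{i,j}$ as the scalar $j-i$. The nonzero eigenvalues of $EE'$ on $S_{i,j}$ are eigenvalues of $E'E$ on $S_{i-1,j+1}$. By induction, every eigenvalue of $E'E$ on $S_{u,l+1}$ has the form
\[
(e+2)+(e+4)+\dots+(e+2i)=i(e+i+1),\qquad1\le i\le u+1.
\]
Both factors lie between $1$ and $l+1\le p-1$. So $E'E$ is invertible on $S_{u,l+1}$, and
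\[
S_{u+1,l}=E(S_{u,l+1})\oplus\ker E'.
\]
By \eqref{eq:nabla}, the first summand corresponds to a subspace of $\nabla(Z)$.

For the second summand, apply Lemma~\ref{lem:E} with $x$ and $y$ exchanged. After the substitution $y\mapsto\eps$, this summand is spanned by the polynomials $Q\,(v^p-v)^e$, where $Q$ is a product of $u+1$ brackets and $v\in S_1$ is nonzero. Set
\[
P:=Q\,(v^p-v)^e(v^{p-1}-1)=\frac Qv\,(v^p-v)^{e+1}\in J_l\cap V_d.
\]
Up to sign, $D_lP$ is a product of $u+1$ minors with $v(y)^e(v(x)^{p-1}-1)$. Its coefficients lie in $\cP_t+\cP_{u+1}=\cP_t$. It is killed by $E$, because $v(x)(v(x)^{p-1}-1)$ is the zero function. Thus $P\in Z$. Finally, $Q/v$ is homogeneous of degree $(p+1)(u+1)-1\equiv d$ modulo $p$, so
\[
\nabla P=-(e+1)\,Q\,(v^p-v)^e.
\]
As $0<e+1<p$, the map is surjective.
\end{proof}

\begin{example}
Let $p\ge5$, $l=2$ and $d=3p$. The products of two brackets with a monomial span a space of dimension at most $s_2s_p-s_1s_{p+1}$. Since $\pi_{p+1}=s_{p+1}-\binom n2$, Theorem~\ref{thm:C} gives
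\[
\dim I^{(2)}_{3p}=s_2s_p-s_1s_{p+1}+\binom n3.
\]
Thus $I^{(2)}\ne I^2$ for $n\ge3$, so ordinary powers could not replace symbolic powers in the next proposition.
\end{example}

\subsection{Proof of the affine rank formula}

\begin{prop}[initial forms]\label{prop:initial}
Let $0\le j\le q$ and $d\ge0$, and put $m:=\lceil(j-d)/(p-1)\rceil$. A form $F\in S_d$ is the initial form of an element of $\fa_j$ if and only if $F\in I^{(m)}$.
\end{prop}

\begin{proof}
For $d\ge j$ both conditions always hold, so assume $d<j$. If $f\in\fa_j$ has initial form $F$, then Lemma~\ref{lem:top} gives $D_lF=0$ whenever $d+(p-1)l<j$. This says that $F\in I^{(m)}$.

Conversely, let $0\ne F\in I^{(m)}_d$. If $m\ge p$, then $d<q-(p-1)^2=2p-1$. But $F\in I^{(p-1)}$ forces $d\ge p^2-1\ge2p-1$ by Lemma~\ref{lem:embed}. Hence $m\le p-1$, and the same lemma gives $d\ge(p+1)m$.

Choose $i\le j$ maximal such that some $f\in\fa_i$ has initial form $F$. Then $i\ge d>0$. Suppose that $i<j$, and let $c:=c_i(f)$. If $i-(p-1)l\ge d$, then $l<m$. So Lemma~\ref{lem:top} shows that a nonzero layer $c^{(l)}$ satisfies
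\[
i-(p-1)l>d\qquad\text{and}\qquad l<m.
\]
By Lemma~\ref{lem:newton}, this layer lies in $K_{t,l}$ with $t=i-(2p-1)l$. Here
\[
t-l=i-2pl>d-(p+1)l\ge p+1.
\]
By Corollary~\ref{cor:K}(3), the layer is a combination of minor products. Lemma~\ref{lem:realize} then provides $g_l\in\fa_i\cap\fm^{d+1}$ with $c_i(g_l)=c^{(l)}$. The element $f-\sum_lg_l$ has initial form $F$ and lies in $\fa_{i+1}$, contrary to the choice of $i$.
\end{proof}

\begin{example}
Let $p=n=2$. In degrees less than $4$, the only nonzero initial form of $\fa_4$ is $[12]$. It comes from the element $(X_1-1)(X_2-1)(X_2-X_1)$ of \eqref{eq:theta}. Hence $\rank A_{4,2}=10-1=9$.
\end{example}

\begin{cor}\label{cor:rho}
For $0\le j<q$,
\[
\rho_j=\sum_{0\le l\le j/(2p)}r\bigl(j-(2p-1)l,\,l\bigr).
\]
\end{cor}

\begin{proof}
Since $\fm^j\subseteq\fa_j$, the codimension of $\fa_j$ in $\Lambda$ equals the codimension in $S$ of its space of initial forms. Apply Proposition~\ref{prop:initial} to $j$ and to $j+1$. The two ceilings differ exactly when $p-1$ divides $j-d$, so
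\[
\rho_j=\sum_{l\ge0}\dim\bigl(I^{(l)}/I^{(l+1)}\bigr)_{j-(p-1)l}.
\]
The terms with $l\ge p$ vanish, because their degree is less than $p$. The other terms with $2pl>j$ vanish by Lemma~\ref{lem:embed}. The remaining terms have $l<p/2$, hence $l\le p-2$, and Theorem~\ref{thm:C} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We combine \eqref{eq:ranksum} with Corollary~\ref{cor:rho}. For $p=2$ the rank is $\pi_0+\pi_1+\pi_2+\pi_3=b_3+b_2+n-1$, as claimed.

Let $p=2h+1$. Since $t_{2l}=q-1-(2p-1)l$,
\[
\rank A_{q,n}=\sum_{l=0}^h\ \sum_{t=l}^{t_{2l}}r(t,l)=\Sigma_1-\Sigma_2,
\]
where $\Sigma_1$ collects the terms $s_l\pi_t-s_{l-1}\pi_{t+1}$ of \eqref{eq:r} and $\Sigma_2$ collects the correction terms.

The sum $\Sigma_1$ telescopes. For $l<h$, the terms $s_l\pi_t$ that survive have $t\in\{l,l+1\}$ or $t_{2l}-2p+3\le t\le t_{2l}$. For $l=h$, all terms with $h\le t\le t_{2h}=h+p-1$ survive. Now $\pi_t=s_t$ for $t\le p$, and
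\[
\pi_{t-p+2}+\dots+\pi_t=b_t-1\qquad(t\ge p-1).
\]
Since $t_{2l+1}=t_{2l}-p+1$, we find
\[
\Sigma_1=\sum_{i=0}^{p-1}s_{l_i}(b_{t_i}-1)+1+\sum_{l=1}^hs_l(s_l+s_{l-1}).
\]
Every $t$ with $p\le t<p+l$ satisfies $t\le t_{2l}$, and $b_l=s_0+\dots+s_l$ for $l<p$. Therefore
\[
\Sigma_2=\sum_{l=1}^h\bigl(s_l(b_l-1)-s_{l+1}b_{l-1}\bigr)
=\sum_{l=1}^hs_l(s_l+s_{l-1})-(b_h-1)-s_{h+1}b_{h-1}.
\]
Using $\sum_is_{l_i}=b_h+b_{h-1}$, we conclude that
\[
\Sigma_1-\Sigma_2=\sum_{i=0}^{p-1}s_{l_i}b_{t_i}+(s_{h+1}-1)b_{h-1}.\qedhere
\]
\end{proof}

\section{Hyperplanes through the origin}\label{sec:linear}

Let $C$ be the row space of $W_{q,n}$. It is the image of the map $w$ defined on $\Lambda$ by
\[
w(f)(a):=\sum_{z:\,a\cdot z=0}f_z.
\]
Equivalently, $w(f)(a)$ is the coefficient of $1$ when $\varphi_a(f)$ is written in the basis $1,X,\dots,X^{q-1}$. We will use the identities
\begin{equation}\label{eq:sums}
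T^{q-p}=\sum_{b=0}^{p-1}X^{pb},\qquad T^{q-1}=\sum_{b=0}^{q-1}X^b.
\end{equation}
The second shows that $w(f)=c_{q-1}(f)$ for $f\in\fa_{q-1}$. In particular, $R_{q-1}\subseteq C$.

\subsection{Dilations and an upper bound}

\begin{lem}\label{lem:upper}
We have $\dim C\le1+\rho_{q-p}+\rho_{q-1}$.
\end{lem}

\begin{proof}
The group $(\Z/q\Z)^\times$ is cyclic; let $\sigma$ be a generator. It acts by dilation on $\F[G]$ and on $\F[X]/(X^q-1)$, and each $\varphi_a$ is equivariant. So $\sigma$ acts on $B:=\Lambda/\fa_q$. The map $w$ factors through $B/(\sigma-1)B$, which has the same dimension as the fixed space $B^\sigma$.

If $f\in B^\sigma$, then each $\varphi_a(f)$ is fixed by $\sigma$. There are three dilation orbits on $\Z/q\Z$. By \eqref{eq:sums}, each $\varphi_a(f)$ therefore lies in the span of $1$, $T^{q-p}$ and $T^{q-1}$. So the filtration induced on $B^\sigma$ by the $\fa_j$ has nonzero quotients only for $j\in\{0,q-p,q-1\}$. Since $\rho_0=1$, the bound follows.
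\end{proof}

\subsection{Symmetry and a lower bound}

Call a cyclic subgroup of order $q$ in $(\Z/q\Z)^2$ a \emph{line}. The indicator functions of lines are the rows of $W_{q,2}$ indexed by primitive vectors. The lines fall into $p+1$ \emph{classes} of size $p$, according to their reductions modulo $p$. A primitive vector lies on exactly one line. The lines through a nonprimitive vector form a union of classes.

\begin{lem}\label{lem:inC}
We have $R_{q-p}\subseteq C$.
\end{l}

\begin{proof}
Let $c\in R_{q-p}$. By Lemma~\ref{lem:newton}, its $l$-th layer lies in $K_{t,l}$, where $t-l=p(p-1-2l)$. If $t<l$, the layer is zero. If $t\ge l+p$, then $K_{t,l}\subseteq K_{t+p-1,l}$. The latter space is spanned by minor products, so it is contained in $R_{q-1}\subseteq C$ by Lemma~\ref{lem:realize}.

The only other possibility is that $p=2h+1$ is odd and $t=l=h$. It is thus enough to find elements of $R_{q-p}\cap C$ whose $h$-th layers span $K_{h,h}$. We may assume $n\ge2$, since otherwise $K_{h,h}=0$.

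First consider the function $\psi:=\delta_{12}^h$ on $(\Z/q\Z)^2$. By Lemma~\ref{lem:realize}, it is a leading function of order $2ph=q-p$. It vanishes on nonprimitive vectors. By \eqref{eq:dilate}, it takes a constant value $\psi(\ell)$ on the generators of each line $\ell$. Choose generators of the lines of one class that all have the same reduction $x$. On these, $\delta_{12}$ takes every value in $\F$ once. Since $\sum_{\xi\in\F}\xi^h=0$, the values $\psi(\ell)$ sum to zero over each class. Hence
\[
\psi=\sum_\ell\psi(\ell)\,\mathbf 1_\ell,
\]
and $\psi$ lies in the row space of $W_{q,2}$.

Now let $u,v$ be linear forms over $\F$, with lifts $\tilde u,\tilde v\in G$. The function
\[
a\mapsto\psi(\tilde u\cdot a,\ \tilde v\cdot a)
\]
lies in $C$. It also lies in $R_{q-p}$: push the element defining $\psi$ forward along $(z_1,z_2)\mapsto z_1\tilde u+z_2\tilde v$. The Teichm\"uller coordinates of $\tilde u\cdot a$ are $u(x)$ and $u(y)$ plus a function of $x$. So the $h$-th layer of our function is
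\[
\bigl(u(x)v(y)-v(x)u(y)\bigr)^h.
\]
This expression has degree less than $p$ in each coefficient of $u$ and $v$. The span of these layers, with scalars extended to $\overline{\mathbb F}_p$, therefore contains the same expression for all $u,v$ over $\overline{\mathbb F}_p$. It is thus a nonzero $GL_n(\overline{\mathbb F}_p)$-submodule of the span of the products of $h$ minors.

That span is the Schur module of shape $(h,h)$. Schur modules of degree less than $p$ are irreducible \cite{Gr}, and $2h<p$. So our layers span $K_{h,h}$.
\end{proof}

Since $W_{q,n}$ is symmetric, the rule
\[
\langle w(f),g\rangle:=(f,g)\qquad(f\in\Lambda,\ g\in C)
\]
defines a nondegenerate symmetric bilinear form on $C$. Pairing $g$ with the row indexed by $a$ gives $g(a)$.

\begin{prop}\label{prop:W}
We have
\[
\rank W_{q,n}=1+\rho_{q-p}+\rho_{q-1}=1+\sum_{i=0}^{p-1}\bigl(s_{l_i}\pi_{t_i}-s_{l_i-1}\pi_{t_i+1}\bigr).
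\]
\end{prop}

\begin{proof}
Since $R_{q-1}=w(\fa_{q-1})$, equation \eqref{eq:dual} shows that the orthogonal complement of $R_{q-1}$ in $C$ is $C\cap U_{q-2}$. This space contains the constant function $1$, which is the row indexed by $0$. It also contains $R_{q-p}$, by Lemma~\ref{lem:inC} and \eqref{eq:dual}. Functions in $R_{q-p}$ vanish at $0$, so $1\notin R_{q-p}$. Hence $\dim C\ge\rho_{q-1}+\rho_{q-p}+1$, and Lemma~\ref{lem:upper} gives equality.

For $p=2$, Corollary~\ref{cor:rho} gives $\rho_3+\rho_2=\pi_3+\pi_2$, as required. For $p=2h+1$, it gives
\[
\rho_{q-1}=\sum_{l=0}^hr(t_{2l},l),\qquad\rho_{q-p}=\sum_{l=0}^{h-1}r(t_{2l+1},l)+r(h,h).
\]
The correction in \eqref{eq:r} occurs only for $r(t_{2h},h)$. There it equals $s_h^2-s_{h+1}s_{h-1}=r(h,h)$, so the two contributions cancel.
\end{proof}

\subsection{Passing to projective space}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
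The first formula is Proposition~\ref{prop:W}. Let $n\ge2$, and let $C^*\subseteq C$ be the span of the rows indexed by primitive vectors. The matrix $W^*_{q,n}$ is the Gram matrix of these rows. Its rank is thus the rank of $\langle\cdot,\cdot\rangle$ on $C^*$.

In two variables, the indicator function of $\{z:p\nmid z_1\}$ is the sum of the indicator functions of the $p^2$ lines having a generator in that set. After pulling back and changing coordinates, this shows that every nonprimitive row of $W_{q,n}$ is congruent to $1$ modulo $C^*$. So an element of $C$ that is orthogonal to $C^*$ vanishes outside $pG$ and is constant on $pG$. Writing
\[
\chi:=\mathbf 1_{pG}=\prod_{i=1}^n(1-x_i^{p-1}),
\]
we obtain $(C^*)^\perp=C\cap\F\,\chi$. Put $f_0:=\prod_iT_i^{p-1}$. This is the sum of the $p^n$ elements of $G$ with coordinates in $\{0,\dots,p-1\}$, so
\[
(f_0,\chi)=1,\qquad(f_0,1-\chi)=-1.
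\]

Suppose $n\ge p+2$. Then $n(p-1)\ge q$, so $f_0\in\fa_q$ and $f_0$ annihilates $C$. Thus $\chi\notin C$, so $C^*=C$ and the two ranks agree.

Suppose $n\le p+1$. Then $1-\chi\in\cP_{q-1}$; let $F\in S_{q-1}$ represent it. We have $1-\chi=w(F(T_1,\dots,T_n))$, so $\chi\in C$ and $C^*=\chi^\perp$. The rank therefore drops by $1$ if $\langle\chi,\chi\rangle\ne0$, and by $2$ otherwise. Since $\langle1,g\rangle=g(0)$,
\[
\langle\chi,\chi\rangle=1+\langle1-\chi,1-\chi\rangle=1+\bigl(F(T_1,\dots,T_n),\,1-\chi\bigr).
\]
Pairing with $\prod_iT_i^{\beta_i}$ takes an iterated finite difference at $0$. For $|\beta|=q-1$, this kills $1-\chi$ unless $n=p+1$ and $\beta=(p-1,\dots,p-1)$. So $\langle\chi,\chi\rangle=1$ for $n\le p$.

For $n=p+1$, every other monomial of degree $q-1$ reduces to one of lower degree. The coefficient of $x^\beta$ in $F$ is therefore its coefficient in $1-\chi$, namely $(-1)^{n+1}$. Hence $\langle\chi,\chi\rangle=1+(-1)^{p+1}=2$ in $\F$. This vanishes exactly when $(p,n)=(2,3)$.
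\end{proof}

\begin{example}
Let $p=2h+1$ and $n=3$. For $i\le p-2$ we have $\pi_{t_i}=\pi_{t_i+1}=p^2+p+1$. These terms of Theorem~\ref{thm:B} contribute $h(h+1)(p^2+p+1)$, and the last term contributes $(p+1)(3p^2+2p+3)/8$. So the projective Hjelmslev plane over $\Z/p^2\Z$ has $p$-rank
\[
\rank W^*_{p^2,3}=\frac{(p+1)^2(2p^2+p+1)}{8}.
\]
\end{example}

\section{Future directions}

The projection filtration and the Newton polynomials make sense over $\Z/p^k\Z$ for every $k$. Our argument, however, uses at several points that only layers of degree less than $p$ occur. For $k\ge3$, higher layers and further $p$-adic digits enter, and Lemma~\ref{lem:E} no longer suffices. Problem~\ref{prob:main} remains open in that range.

\begin{problem}
Compute $\rho_j$ for $j\ge p^2$. As a first step, extend Theorem~\ref{thm:C} to all symbolic powers of $I$.
\end{problem}

The $\F$-rank counts only the invariant factors that are prime to $p$, which suggests a finer question.

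\begin{problem}
Find the Smith normal form over $\Z$ of $W^*_{p^2,n}$ for all $n$.
\end{problem}

For flats of higher codimension, the targets of the projections are truncated polynomial rings in several variables, and a single order of vanishing no longer describes the relations.

\begin{problem}
Find an analogue over $\Z/p^2\Z$ of Hamada's formula for flats of arbitrary dimension.
\end{problem}

\end{document}
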